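\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\kb}{\overline{k}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cores}{\operatorname{cor}}

\begin{document}

\title[Semiabelian covers of the affine line]
{On semiabelian covers of the affine line over a finite field}
\author{Claude}
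\date{Autonomous unpublished manuscript}

\begin{abstract}
Abhyankar's arithmetic conjecture predicts that a finite group $G$ is the Galois group of an \'etale cover of the affine line over a finite field $\F_q$ of characteristic $p$ whenever $G/p(G)$ is cyclic. We prove the conjecture, for every $q$, for all semiabelian quasi-$p$ groups and for all metabelian groups. We also prove it whenever $p(G)$ is solvable and its Sylow subgroups at the primes other than $p$ are abelian. The proof combines minimal decompositions with a construction of split abelian extensions that neither adds branch points nor enlarges the field of constants.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the arithmetic form of Abhyankar's conjecture for the affine line. Fix a prime $p$ and a power $q$ of $p$. For a finite group $G$, let $p(G)$ be the subgroup generated by its Sylow $p$-subgroups, and call $G$ {\it quasi-$p$} if $G=p(G)$. The Galois groups of the connected \'etale covers of the affine line over $\overline{\F}_p$ are exactly the quasi-$p$ groups. This was conjectured in \cite{A57}, and proved by Serre \cite{Se} for solvable groups and by Raynaud \cite{Ra} in general. Over $\F_q$ the constants may contribute a cyclic quotient, and Abhyankar conjectured that there is no other restriction (see \cite[\S 16]{A01}, \cite[\S 5]{HOPS} and \cite[Conjecture 1.9]{BEF}):

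\begin{conj}\label{abh.conj}
If $G$ is a finite group and $G/p(G)$ is cyclic, then $G$ is the Galois group of an extension of $\F_q(t)$ that is ramified only at infinity.
\end{conj}

The covers of Serre and Raynaud are defined over some finite field, and the difficulty is to prescribe that field. Explicit equations, due to Abhyankar and his collaborators, give many classical groups (see \cite{A01}). For odd $p$ the alternating and symmetric groups were treated by Bary-Soroker, Entin and Fehm \cite{BEF} and by Entin and Pirani \cite{EP}. Groups with a normal Sylow $p$-subgroup are covered by the theory of $p$-embedding problems \cite{Ha}. We know of no earlier result that gives, for every $q$, even the quasi-$p$ groups of the form $(\Z/\ell)^b\rtimes \Z/p$, whose covers over $\overline{\F}_p$ are studied in \cite{GH}.

We shall construct covers with the smallest possible field of constants. Let $k=\F_q$, let $L$ be the affine line over $k$ and $\Lb$ the affine line over $\kb$. Write $\pib\lhd\pi$ for the fundamental groups of $\Lb$ and $L$, based at the origin.

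\begin{defn}
A {\it realization} of a finite group $G$ is a continuous epimorphism $\phi:\pi\ra G$ with $\phi(\pib)=p(G)$. If one exists we say $G$ is {\it realizable} over $\F_q$.
\end{defn}

A realizable group satisfies Conjecture \ref{abh.conj}, and a realization of a quasi-$p$ group is a geometrically connected cover. The groups we have chiefly in mind are the following.

\begin{defn}
A finite group is {\it semiabelian} if it can be reached from the trivial group by finitely many operations of two kinds: replacing $H$ by a semidirect product $A\rtimes H$ with $A$ finite abelian, and replacing $H$ by a quotient.
\end{defn}

\begin{thm}\label{main.thm}
Let $G$ be a finite group such that $G/p(G)$ is cyclic. Assume one of the following:
\begin{enumerate}
\item $G$ is semiabelian, and its Sylow $\ell$-subgroups are abelian for every prime $\ell$ dividing $[G:p(G)]$,
\item $p(G)$ is solvable, and its Sylow $\ell$-subgroups are abelian for every prime $\ell\neq p$.
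\end{enumerate}
Then $G$ is realizable over $\F_q$ for every power $q$ of $p$. In particular, Conjecture \ref{abh.conj} holds for all semiabelian quasi-$p$ groups and for all metabelian groups.
\end{thm}

The inductive step behind this theorem needs no solvability assumption:

\begin{thm}\label{step.thm}
Let $G=AH$, where $A\leq p(G)$ is an abelian normal subgroup of $G$ and $H$ is a subgroup. If $H$ is realizable over $\F_q$, then so is $G$.
\end{thm}

The group theoretic idea comes from Neftin \cite{N}, who builds on Dentzer \cite{Den}. It is to write a semiabelian group as $G=AH$ in a minimal way, so that $G$ can be replaced by a split extension without changing the invariant that governs the problem. In \cite{N} and \cite{KNS} that invariant is the rank and the problem is minimal ramification over $\mathbb{Q}$. Here the invariant is the cyclicity of $G/p(G)$.

Over $\mathbb{Q}$ each split extension is then paid for by a new ramified prime, which is not allowed on the affine line. Serre \cite{Se} instead enlarges a cohomology group by a tame pullback, and we begin in the same way. The classes so obtained are only geometric. To get classes over $\F_q$ we pull back further by $\beta z^p-z$, and use Chebotarev's theorem to choose $\beta$ so that all classes are defined over $\F_q(\beta)$. The polynomials attached to the conjugates of $\beta$ are all dominated by one polynomial $s^Q-s$, which is again a cover of the line by a line. On it the conjugate classes can be added, and they do not cancel. The polynomials $s^Q-s$ were used by Pries and Ulmer \cite{PU} to force zeros of self-dual $L$-functions, and the curves $y^2=s^Q-s$ by Setayesh and Tsimerman \cite{ST} to obtain class groups of large $\ell$-rank. Our argument requires neither self-duality nor explicit equations.

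We do not prove Conjecture \ref{abh.conj} for all solvable groups. Remark \ref{limit.rem} explains where the method stops.

\section{Quasi-$p$ parts of decompositions}

All groups in this section and the next are finite. For an abelian group $A$ we write $A_\ell$ for its Sylow $\ell$-subgroup and $A_{p'}$ for the complement of $A_p$. We shall use the standard fact that if $K$ acts on $A$ through a group of order prime to $|A|$, then
\begin{equation}\label{coprime.equ}
A=C_A(K)\times [A,K].
\end{equation}

\begin{defn}
We call an equality $G=AH$ a {\it decomposition} of $G$ when $A$ is abelian and normal in $G$, and $H$ is a subgroup different from $G$.
\end{defn}

By Dentzer's theorem \cite{Den}, every non-trivial semiabelian group has a decomposition in which $H$ is semiabelian. Conversely, if $G=AH$ with $A$ abelian normal and $H$ semiabelian, then $G$ is a quotient of $A\rtimes H$ and so is semiabelian. The next lemma describes $p(G)$ in terms of $A$ and $H$.

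\begin{lem}\label{basic.lem}
Let $G=AH$, where $A$ is an abelian normal subgroup and $H$ is a subgroup. Put $B=[A_{p'},p(H)]$ and $A_0=A_p\times B$. Then:
\begin{enumerate}
\item $A_0\lhd G$, $[A,p(H)]\leq A_0$ and $p(G)=A_0\,p(H)$,
\item $B=[B,p(H)]$,
\item if $A\leq p(G)$, then $G=A_0H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $A_0$ is centralized by $A$ and normalized by $H$, and it contains $[A,p(H)]=[A_p,p(H)]B$. Hence $A_0\,p(H)$ is normalized by both $A$ and $H$. The quotient $G/A_0\,p(H)$ is the product of the images of $A$ and $H$, whose orders are prime to $p$. So $p(G)\leq A_0\,p(H)$. In the other direction, $p(G)$ contains $A_p$ and $p(H)$, and being normal it contains $B$.

(2) Let $B'=[B,p(H)]$. The group $p(H)$ acts trivially on $A_{p'}/B$ and on $B/B'$. It therefore acts on $A_{p'}/B'$ through a subgroup of $\Hom(A_{p'}/B,B/B')$, a group of order prime to $p$. As $p(H)$ is quasi-$p$, this action is trivial, and so $B\leq B'$.

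(3) By (1), $G=p(G)H=A_0\,p(H)H=A_0H$.
\end{proof}

\section{Minimal decompositions}

If $G=AH$ and $G/p(G)$ is cyclic, then $H/p(H)$ need not be cyclic, and in that case $H$ is not realizable. We show that this does not happen when $H$ is minimal. For arbitrary subgroups the argument is short.

\begin{lem}\label{supplement.lem}
Let $G/p(G)$ be cyclic and let $A\lhd G$ be abelian. If $H$ is minimal among the subgroups with $G=AH$, then $H/p(H)$ is cyclic.
\end{lem}

\begin{proof}
Choose $h\in H$ that generates $G/A\,p(G)$ and let $U=p(H)\langle h\rangle$. By Lemma \ref{basic.lem}.(1), $AU$ contains $A\,p(G)$. Hence $AU=G$, and $U=H$ by minimality.
\end{proof}

Subgroups of semiabelian groups need not be semiabelian. We therefore minimize within the family, as in \cite{N}.

\begin{defn}
A decomposition $G=AH$ is {\it minimal} if $H$ is semiabelian and no proper semiabelian subgroup $U$ of $H$ satisfies $G=AU$.
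\end{defn}

Dentzer's theorem provides a minimal decomposition for each non-trivial semiabelian group. In \cite{N} the subgroup $A$ is minimized as well. For our purposes the passage from $A$ to $A_0$ in Lemma \ref{basic.lem} takes the place of that condition.

\begin{lem}\label{subgroup.lem}
Let $H$ be semiabelian and let $\theta:H\ra C$ be an epimorphism onto a cyclic group of order prime to $p$. Then there is a semiabelian subgroup $U$ with $p(H)\leq U\leq H$ such that $\theta(U)=C$, the group $U/p(H)$ is cyclic, and every prime dividing $[U:p(H)]$ divides $|C|$.
\end{lem}

\begin{proof}
We use induction on $|H|$, the case $H=\{1\}$ being clear. Let $H=AH_1$ be a decomposition with $H_1$ semiabelian, and let $A_0$ be the subgroup attached to it by Lemma \ref{basic.lem}. Write $C=C_1\times C_2$, where $C_1$ is the product of those Sylow subgroups of $C$ that lie in $\theta(H_1)$. We have $C=\theta(A)\theta(H_1)$, and the subgroups of a cyclic group of prime power order form a chain. Hence $C_2\leq\theta(A)$.

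The induction hypothesis, applied to the projection of $\theta|_{H_1}$ to $C_1$, gives a semiabelian group $U_1$ with $p(H_1)\leq U_1\leq H_1$. The group $U_1/p(H_1)$ is cyclic and its order involves only primes dividing $|C_1|$. Since $\theta$ is trivial on $p(H_1)$, it follows that $\theta(U_1)=C_1$.

Let $D$ be the product of the Sylow subgroups of $A/A_0$ at the primes dividing $|C_2|$. As $A_0\leq p(H)$, the map $\theta$ is defined on $A/A_0$, and $\theta(D)=C_2$. The group $U_1$ acts on $D$ through $U_1/p(H_1)$, so $D=C_D(U_1)\times[D,U_1]$ by (\ref{coprime.equ}). Since $\theta$ is trivial on commutators, there is an $a\in A$ whose class lies in $C_D(U_1)$ and for which $\theta(a)$ generates $C_2$.

The abelian group $A_1:=A_0\langle a\rangle$ is normalized by $U_1$. Thus $U:=A_1U_1$ is semiabelian. It contains $A_0\,p(H_1)=p(H)$ and satisfies $\theta(U)=C$. The images of $\langle a\rangle$ and of $U_1$ generate $U/p(H)$, and they commute because $[a,U_1]\leq A_0$. They are cyclic, and their orders involve only primes dividing $|C_2|$ and $|C_1|$, respectively. Hence $U/p(H)$ is cyclic and has the required order.
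\end{proof}

\begin{prop}\label{minimal.prop}
Let $G=AH$ be a minimal decomposition and assume $G/p(G)$ is cyclic. Then $H/p(H)$ is cyclic, and every prime dividing $[H:p(H)]$ divides $[G:p(G)]$.
\end{prop}

\begin{proof}
Apply Lemma \ref{subgroup.lem} to the natural epimorphism $H\ra G/A\,p(G)$. For the resulting subgroup $U$, the group $AU$ contains $A\,p(H)=A\,p(G)$ and maps onto $G/A\,p(G)$. So $AU=G$. Since $U$ is semiabelian, $U=H$.
\end{proof}

\section{Properties of pullbacks}

We identify finite $\pi$-modules with locally constant \'etale sheaves on $L$. For such a module $M$ one has $H^1(\pi,M)=H^1(L,M)$, and $H^2(\pi,M)$ embeds in $H^2(L,M)$. The same holds for $\pib$ and $\Lb$. A polynomial $f\in k[t]$ with $f(0)=0$ induces a map $f_*:\pi\ra\pi$ that is compatible with the projection to $\Gal(\kb/k)$. We write $f^*\phi=\phi\circ f_*$. If $\phi$ is a realization and $f^*\phi(\pib)=\phi(\pib)$, then $f^*\phi$ is also a realization.

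Let $I$ be the absolute Galois group of $\kb((1/t))$, with its natural map to $\pib$. Let $P$ be its wild inertia subgroup and $I^v$ its filtration in the upper numbering. A representation $V$ of $\pib$ over $\F_\ell$, $\ell\neq p$, has a break decomposition $V=\bigoplus_{x\geq 0}V(x)$ under $I$. Here $V(0)=V^P$, and for $x>0$ the group $I^x$ has no non-zero invariants on $V(x)$, while $I^y$ acts trivially on it for $y>x$. The Swan conductor is $\Sw(V)=\sum_x x\dim V(x)$. We shall use the following known facts.

\begin{enumerate}
\item[(F1)] A finite \'etale cover of $\Lb$ that is tame at infinity is trivial. In particular, every finite quotient of $\pib$ is quasi-$p$.
\item[(F2)] If $|M|$ is prime to $p$, then $H^i(\Lb,M)=0$ for $i\geq 2$ (see \cite[VI.7]{Mi}).
\item[(F3)] The Grothendieck--Ogg--Shafarevich formula \cite[V.2]{Mi} holds:
$$\dim H^1(\Lb,V)-\dim H^0(\Lb,V)=\Sw(V)-\dim V.$$
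\item[(F4)] If all breaks of $V$ equal $x$, all breaks of $V'$ equal $y$, and $x\neq y$, then all breaks of $V\otimes V'$ equal $\max(x,y)$ (see \cite[Chapter 1]{Ka}).
\item[(F5)] For $b\in\kb^{\times}$, the cover $y^p-y=bt$ is totally ramified at infinity and its non-trivial characters have break $1$.
\end{enumerate}

\begin{defn}
A realization $\phi$ is {\it steep} if $\phi(I^v)=\phi(P)$ for some $v>1$.
\end{defn}

If $\phi:\pi\ra H$ is steep, then every break of an $\F_\ell[H]$-module is either $0$ or greater than $1$.

\begin{lem}\label{steep.lem}
Let $H$ be a realizable group. Then:
\begin{enumerate}
\item $H$ has a steep realization,
\item if $\phi$ is a steep realization of $H$ and $g(s)=s^Q-s$ for a power $Q$ of $q$, then $g^*\phi$ is a realization of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\phi$ be a realization, and choose $\varepsilon>0$ with $\phi(I^{\varepsilon})=\phi(P)$. Let $d>1/\varepsilon$ be an integer prime to $p|H|$, and let $f=t^d$. Since $d$ is prime to $|H|$, the connected $p(H)$-cover of $\Lb$ defined by $\phi$ stays connected after pullback by $f$. So $f^*\phi$ is a realization. At infinity $f$ is totally and tamely ramified of degree $d$. It therefore maps $P$ onto $P$ and $I^{d\varepsilon}$ onto $I^{\varepsilon}$ (see \cite[Chapter 1]{Ka}). Hence $f^*\phi$ is steep.

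(2) Over $\kb$, the map $g$ is a Galois \'etale cover with group $W=\F_Q$. It corresponds to an epimorphism $\rho:\pib\ra W$ with kernel $g_*(\pib)$. Its subcovers of degree $p$ are the curves $y^p-y=bt$ with $b\in\F_Q^{\times}$. By (F5), $\rho(P)=W$ and $\rho(I^v)=0$ for $v>1$. The group $\Gamma:=\phi(\pib)/\phi(\ker\rho)$ is a quotient of $\pib$ through which both $\phi$ and $\rho$ project. Because of $\rho$, the group $P$ maps onto $\Gamma$ and $I^v$ maps trivially for all $v>1$. Because of $\phi$, these two images agree for some $v>1$. Thus $\Gamma$ is trivial.
\end{proof}

For $\beta\in\kb^{\times}$ we put
$$g_\beta(z)=\beta z^p-z.$$
This is an \'etale map of the affine line to itself, defined over $k(\beta)$. If $b^{p-1}=\beta$, the substitution $y=bz$ turns $g_\beta(z)=t$ into $y^p-y=bt$. The next two lemmas show that $g_\beta$ always creates new geometric classes, and that for suitable $\beta$ these are defined over $k(\beta)$.

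\begin{lem}\label{growth.lem}
Let $\phi$ be a steep realization of $H$. Let $V$ be a finite $\F_\ell[H]$-module, $\ell\neq p$, on which $p(H)$ acts non-trivially. Then for every $\beta\in\kb^{\times}$ the map
$$g_\beta^*:H^1(\Lb,V)\ra H^1(\Lb,g_\beta^*V)$$
is not surjective.
\end{lem}

\begin{proof}
As $\ell\neq p$, on $\Lb$ we have $g_{\beta*}\F_\ell=\F_\ell\oplus E$. By (F5) the sheaf $E$, of rank $p-1$, has all its breaks equal to $1$. By the projection formula, the cokernel of the map in question is $H^1(\Lb,V\otimes E)$. By (F1), $V\neq V(0)$. Since $\phi$ is steep, (F4) shows that the breaks of $V\otimes E$ are all at least $1$, and that one of them is greater than $1$. So $\Sw(V\otimes E)>\dim(V\otimes E)$, and $H^1(\Lb,V\otimes E)\neq 0$ by (F3).
\end{proof}

\begin{lem}\label{descent.lem}
Let $M$ be a finite $\pi$-module of order prime to $p$. Then there are infinitely many $\beta\in\kb^{\times}$ for which the restriction map
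$$H^1(L_{k(\beta)},g_\beta^*M)\ra H^1(\Lb,g_\beta^*M)$$
is surjective.
\end{lem}

\begin{proof}
Let $S=\operatorname{Spec}k[\beta,\beta^{-1}]$, with $\beta$ a variable. Let $\gamma:L\times S\ra L$ be the map $(z,\beta)\mapsto\beta z^p-z$, let $\operatorname{pr}:L\times S\ra S$ be the projection, and put $\mathcal{F}=R^1\operatorname{pr}_*\gamma^*M$. By Deligne's generic base change theorem \cite[Th.\ finitude, Th\'eor\`eme 1.9]{De}, there is a dense open $S_0\subseteq S$ over which $\mathcal{F}$ is constructible and its formation commutes with arbitrary base change. After shrinking $S_0$ we may assume $\mathcal{F}$ is locally constant on it. For $\beta\in S_0(\kb)$, the stalk of $\mathcal{F}$ at $\beta$ is then the $\Gal(\kb/k(\beta))$-module $H^1(\Lb,g_\beta^*M)$.

The sheaf $\mathcal{F}$ becomes constant on a finite Galois \'etale cover of $S_0$. By Chebotarev's theorem, infinitely many closed points of $S_0$ split completely in this cover. If $\beta$ lies over such a point, then $\Gal(\kb/k(\beta))$ acts trivially on $H^1(\Lb,g_\beta^*M)$. A finite field has cohomological dimension $1$, so by the Hochschild--Serre spectral sequence every invariant class comes from $L_{k(\beta)}$.
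\end{proof}

\section{Realization of the groups}

The proof of Theorem \ref{main.thm} has three steps. Step I realizes split extensions with an abelian kernel of order prime to $p$. Step II treats two kinds of kernels that cause no obstruction, and deduces Theorem \ref{step.thm}. Step III is an induction along minimal decompositions. Throughout we use that quotients of realizable groups are realizable, which holds since an epimorphism $G\ra\Gamma$ maps $p(G)$ onto $p(\Gamma)$.

\subsection*{Step I} The following proposition is the main point of the paper.

\begin{prop}\label{split.prop}
Let $H$ be a realizable group and $B$ a finite $H$-module of order prime to $p$ with $B=[B,p(H)]$. Then $B\rtimes H$ is realizable.
\end{prop}

\begin{proof}
We may assume $B\neq 0$. Fix a steep realization $\phi$ of $H$, and regard $H$-modules as sheaves on $L$ by means of $\phi$. Let $B_1,\ldots,B_r$ be the maximal proper submodules of $B$, and let $u_i:B\ra V_i:=B/B_i$ be the projections. Each $V_i$ is an irreducible module over some prime field of characteristic different from $p$. Since $V_i=[V_i,p(H)]$, the group $p(H)$ acts non-trivially on it. We mark the restriction of a cohomology class to $\Lb$ by a bar.

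\smallskip
{\it Classes over extensions of $k$.} Choose $\beta_1,\ldots,\beta_r$ as in Lemma \ref{descent.lem} for the module $B$, no two of them conjugate over $k$. Put $k_i=k(\beta_i)$. By (F2), the map
$$u_i:H^1(\Lb,g_{\beta_i}^*B)\ra H^1(\Lb,g_{\beta_i}^*V_i)$$
is surjective. Together with Lemma \ref{growth.lem}, this gives a class $\xi_i\in H^1(L_{k_i},g_{\beta_i}^*B)$ such that
\begin{equation}\label{new.equ}
u_i\overline{\xi}_i\notin g_{\beta_i}^*H^1(\Lb,V_i).
\end{equation}

\smallskip
{\it A common pullback.} Let $\Sigma$ be the set of all $k$-conjugates of $\beta_1,\ldots,\beta_r$. Choose a power $Q=p^m$ of $q$ such that each $\beta\in\Sigma$ equals $b^{p-1}$ for some $b\in\F_Q$. Put $g(s)=s^Q-s$ and $W=\F_Q$. For $\beta=b^{p-1}\in\Sigma$ define
$$h_\beta(s)=b^{-1}\sum_{j=0}^{m-1}(bs)^{p^j}=\sum_{j=0}^{m-1}\beta^{(p^j-1)/(p-1)}s^{p^j}\in k(\beta)[s].$$
Since $b^Q=b$, we have
$$b\,g_\beta(h_\beta(s))=(bh_\beta(s))^p-bh_\beta(s)=(bs)^Q-bs=b\,g(s),$$
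and hence $g=g_\beta\circ h_\beta$. The polynomial $h_\beta$ is additive and separable of degree $Q/p$, and its group of roots is
$$W_\beta=\{w\in W\mid \Tr_{\F_Q/\F_p}(bw)=0\}.$$
This subgroup has index $p$ in $W$. It determines $b$ up to a factor in $\F_p^{\times}$, and so it determines $\beta$. Therefore
\begin{equation}\label{distinct.equ}
W_\beta+W_{\beta'}=W\quad\text{for distinct }\beta,\beta'\in\Sigma.
\end{equation}

\smallskip
{\it A class over $k$.} The class $h_{\beta_i}^*\xi_i$ lies in $H^1(L_{k_i},g^*B)$, and the sheaf $g^*B$ is defined on $L$. So we may put
$$x=\sum_{i=1}^r\cores_{k_i/k}(h_{\beta_i}^*\xi_i)\in H^1(L,g^*B).$$
Over $\kb$ a corestriction becomes the sum of the conjugates. The second formula for $h_\beta$ shows that the conjugate of $h_\beta$ by $\sigma$ is $h_{\sigma\beta}$. Hence
\begin{equation}\label{sum.equ}
\overline{x}=\sum_{\beta\in\Sigma}h_\beta^*\eta_\beta,\qquad\text{where }\eta_\beta\in H^1(\Lb,g_\beta^*B)\text{ and }\eta_{\beta_i}=\overline{\xi}_i.
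\end{equation}
We claim that for every $i$,
\begin{equation}\label{claim.equ}
u_i\overline{x}\notin g^*H^1(\Lb,V_i).
\end{equation}
Let $M=H^1(\Lb,g^*V_i)$. The group $W$ acts on $M$ by translations of the variable $s$, and $|W|$ is invertible on $M$. Over $\kb$, the maps $g$ and $h_\beta$ are Galois \'etale covers with groups $W$ and $W_\beta$. So $g^*$ and $h_\beta^*$ are injective on first cohomology, with images $M^W$ and $M^{W_\beta}$. By (\ref{new.equ}) and the equality $g^*=h_{\beta_i}^*g_{\beta_i}^*$, the element $y:=h_{\beta_i}^*u_i\overline{\xi}_i$ lies in $M^{W_{\beta_i}}$ but not in $M^W$.

Let $e$ be the operator of averaging over $W_{\beta_i}$. It fixes $y$ and the elements of $M^W$. By (\ref{distinct.equ}), it maps $M^{W_\beta}$ into $M^W$ for every $\beta\neq\beta_i$ in $\Sigma$. Now (\ref{sum.equ}) gives $e(u_i\overline{x})\in y+M^W$. Thus $u_i\overline{x}\notin M^W$, which is (\ref{claim.equ}).

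\smallskip
{\it The realization.} By Lemma \ref{steep.lem}.(2), $\phi':=g^*\phi$ is a realization of $H$. Represent $x$ by a cocycle $\pi\ra B$ for the action through $\phi'$, and denote this cocycle by $x$ as well. Then $\psi(\sigma)=(x(\sigma),\phi'(\sigma))$ defines a homomorphism $\psi:\pi\ra B\rtimes H$.

Let $\Delta=\pib\cap\ker\phi'$. The restriction of $x$ to $\Delta$ is a homomorphism, and $x(\sigma\delta\sigma^{-1})=\phi'(\sigma)x(\delta)$ for $\sigma\in\pi$, $\delta\in\Delta$. So $x(\Delta)$ is an $H$-submodule of $B$. Suppose it lies in some $B_i$. Then the restriction of $u_ix$ to $\pib$ has the form $c\circ\phi'$ for a cocycle $c:p(H)\ra V_i$. Its class is the pullback by $g$ of the class of $c\circ\phi$, contrary to (\ref{claim.equ}). Hence $x(\Delta)=B$.

It follows that $\psi$ is surjective and that $\psi(\pib)=B\rtimes p(H)$. By Lemma \ref{basic.lem}.(1), the last group is $p(B\rtimes H)$.
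\end{proof}

\subsection*{Step II} The first lemma of this step is a form of the known solvability of $p$-embedding problems (see \cite{Se}, \cite{Ha}). We give the proof because we need to control the image of $\pib$.

\begin{lem}\label{pkernel.lem}
Let $N$ be a normal $p$-subgroup of $G$. If $G/N$ is realizable, then so is $G$.
\end{lem}

\begin{proof}
By induction on $|N|$ we may assume $N$ is a minimal normal subgroup of $G$, and so an $\F_p$-vector space. Let $\phi$ be a realization of $G/N$; it makes $N$ a sheaf on $L$. Let $\mathcal{N}$ be the vector bundle $N\otimes_{\F_p}\mathcal{O}_L$, and let $F$ be the $p$-th power map on the second factor. We have the Artin--Schreier sequence
$$0\ra N\ra\mathcal{N}\stackrel{F-1}{\longrightarrow}\mathcal{N}\ra 0.$$
As $L$ is affine, it shows that $H^2(L,N)=0$ and that $H^1(L,N)$ is the cokernel of $F-1$ on the global sections of $\mathcal{N}$. The same description holds at each closed point. By the Chinese remainder theorem, $H^1(L,N)$ maps onto $\bigoplus_j H^1(k(y_j),N)$ for any finite set of closed points $y_j$. Infinitely many closed points split completely in the cover defined by $\phi$, and each of them contributes a copy of $N$. Hence $H^1(\pi,N)$ is infinite.

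Since $H^2(\pi,N)=0$, the map $\phi$ lifts to a homomorphism $\psi:\pi\ra G$. Let $\Delta=\pib\cap\ker\phi$. The group $\pi/\Delta$ is topologically finitely generated, so $H^1(\pi/\Delta,N)$ is finite. Thus some cocycle $\pi\ra N$ is non-trivial on $\Delta$. Multiplying $\psi$ by this cocycle if necessary, we may assume $\psi(\Delta)\neq\{1\}$. The subgroup $\psi(\Delta)\leq N$ is normal in $\psi(\pi)N=G$, and so it equals $N$. Therefore $\psi$ is surjective, and $\psi(\pib)$ is the preimage of $p(G/N)$, which is $p(G)$.
\end{proof}

\begin{lem}\label{central.lem}
Assume $G/p(G)$ is cyclic. Let $N\lhd G$ be an abelian subgroup of order prime to $p$ that is centralized by $p(G)$. If $G/N$ is realizable, then so is $G$.
\end{lem}

\begin{proof}
Let $\phi$ be a realization of $G/N$. Then $\pib$ acts trivially on $N$, and so $H^i(\Lb,N)=0$ for $i\geq 1$ by (F1) and (F2). The Hochschild--Serre spectral sequence gives $H^2(L,N)=H^2(k,N)=0$. Hence $\phi$ lifts to a homomorphism $\psi:\pi\ra G$.

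Let $K=\psi(\pib)$. By (F1), $K\leq p(G)$. Moreover $KN=p(G)N$ and $N$ centralizes $K$. So $K$ is a normal subgroup of $p(G)N$ of index prime to $p$, and $K=p(G)$.

Let $\sigma\in\pi$ map to the Frobenius element of $\Gal(\kb/k)$. Then $\psi(\sigma)$ generates $G/p(G)N$. A generator of a quotient of a finite cyclic group lifts to a generator, so $n\psi(\sigma)$ generates $G/p(G)$ for some $n\in N$. There is a continuous cocycle $\Gal(\kb/k)\ra N$ that takes the value $n$ on the Frobenius element. Multiplying $\psi$ by its inflation does not change $\psi$ on $\pib$, and makes it surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step.thm}]
Let $B$ and $A_0=A_p\times B$ be as in Lemma \ref{basic.lem}. By part (2) of that lemma and Proposition \ref{split.prop}, the group $B\rtimes H$ is realizable. It is the quotient of $A_0\rtimes H$ by $A_p$, so $A_0\rtimes H$ is realizable by Lemma \ref{pkernel.lem}. By Lemma \ref{basic.lem}.(3), $G$ is a quotient of $A_0\rtimes H$.
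\end{proof}

\subsection*{Step III} It remains to put the decompositions and the covers together.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Each of the hypotheses (1) and (2) passes to quotients. In both cases we use induction on $|G|$. If $p(G)=\{1\}$, then $G$ is cyclic and is realized by an extension of constants. So assume $p(G)\neq\{1\}$.

(1) Let $G=AH$ be a minimal decomposition, and let $N$ be the centralizer of $p(G)$ in $A_{p'}$. It is normal in $G$. If $N\neq\{1\}$, then $G/N$ is realizable by induction, and Lemma \ref{central.lem} applies.

Assume $N=\{1\}$. We show that $A_\ell\leq p(G)$ for every prime $\ell$. This is clear if $\ell$ does not divide $[G:p(G)]$. Otherwise $\ell\neq p$, and $A_\ell$ lies in a Sylow $\ell$-subgroup of $G$, which is abelian. So $G$ acts on $A_\ell$ through a group of order prime to $\ell$. By (\ref{coprime.equ}) and the triviality of $N$, we get $A_\ell=[A_\ell,p(G)]\leq p(G)$. Thus $A\leq p(G)$.

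By Proposition \ref{minimal.prop}, $H/p(H)$ is cyclic and $H$ satisfies hypothesis (1). As $H\neq G$, it is realizable by induction. Hence $G$ is realizable by Theorem \ref{step.thm}.

(2) By induction and Lemma \ref{pkernel.lem}, we may assume $G$ has no non-trivial normal $p$-subgroup. Let $A$ be the Fitting subgroup of $p(G)$. It is normal in $G$, nilpotent and of order prime to $p$. Its Sylow subgroups are abelian, so $A$ is abelian. Also $A\neq p(G)$, since $p$ divides $|p(G)|$.

Let $M/A$ be a minimal normal subgroup of $G/A$ contained in $p(G)/A$. As $p(G)$ is solvable, $M=AR$ for a Sylow subgroup $R$ of $M$. By the Frattini argument, $G=A\,N_G(R)$. The group $R$ is not normal in $G$, for otherwise it would lie in the Fitting subgroup $A$. So $G$ has a decomposition $G=AH$, and we choose $H$ minimal among all subgroups with $G=AH$. By Lemma \ref{supplement.lem}, $H/p(H)$ is cyclic. Since $p(H)\leq p(G)$, the group $H$ satisfies hypothesis (2). It is realizable by induction, and so is $G$ by Theorem \ref{step.thm}.

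For the last assertion, a semiabelian quasi-$p$ group satisfies (1). If $G$ is metabelian, then so is $p(G)$. The abelianization of $p(G)$ is a $p$-group. Hence for $\ell\neq p$ the Sylow $\ell$-subgroups of $p(G)$ lie in its commutator subgroup, which is abelian. So (2) holds.
\end{proof}

Taking $q=p$ and extending scalars, we obtain Abhyankar's original conjecture for these groups with no assumption on the ground field:

\begin{cor}
Let $G$ be a quasi-$p$ group that is semiabelian, or is solvable with abelian Sylow $\ell$-subgroups for all $\ell\neq p$. Then over every field of characteristic $p$ there is a geometrically connected Galois \'etale cover of the affine line with group $G$.
\end{cor}

Theorem \ref{step.thm} also gives non-solvable groups.

\begin{cor}
Let $p$ be odd, let $n\geq\max(p,5)$, and let $H$ be $S_n$ or $A_n$. If $V$ is a finite $H$-module with $V=[V,A_n]$, then $V\rtimes H$ is realizable over every finite field of characteristic $p$. In particular, this holds for the Weyl group of type $D_n$ and for all the complex reflection groups $G(m,m,n)$.
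\end{cor}

\begin{proof}
By \cite[Theorem 1]{EP}, there is an epimorphism $\phi:\pi\ra H$. The group $\phi(\pib)$ contains $[H,H]=A_n$, and by (F1) it lies in $p(H)=A_n$. So $H$ is realizable. Since $V=[V,p(H)]\leq p(V\rtimes H)$, Theorem \ref{step.thm} applies.

The group $G(m,m,n)$ is $V\rtimes S_n$, where $V\leq(\Z/m)^n$ is generated by the differences $e_i-e_j$ of the standard basis vectors. Given $i\neq j$, choose $l\neq i,j$ and a $3$-cycle $\tau$ that sends $j$ to $i$ and fixes $l$. Then $e_i-e_j=(\tau-1)(e_j-e_l)$, and so $V=[V,A_n]$. The Weyl group of type $D_n$ is $G(2,2,n)$.
\end{proof}

\begin{rem}\label{limit.rem}
Let $G$ be a group of least order that has $G/p(G)$ cyclic and is not realizable over $\F_q$, if there is one. By Lemmas \ref{pkernel.lem} and \ref{central.lem}, $G$ has no non-trivial normal $p$-subgroup, and $p(G)$ centralizes no non-trivial abelian normal subgroup of $G$. By Lemma \ref{supplement.lem} and Theorem \ref{step.thm}, every abelian normal subgroup of $G$ contained in $p(G)$ lies in the Frattini subgroup of $G$.

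For solvable groups, what is missing is therefore a way to kill an obstruction in $H^2(\pi,N)$, where $N$ has order prime to $p$ and $\pib$ acts non-trivially on it. Our additive pullbacks have $p$-power degree and are injective on this group, so they cannot do it. For instance, when $p=7$ none of our reductions applies to the Borel subgroup, of order $448$, of the Suzuki group $\mathrm{Sz}(8)$. We also do not know how to remove the condition on Sylow subgroups in Theorem \ref{main.thm}.(1) when $G\neq p(G)$.
\end{rem}

\end{document}
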